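\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Av}{\mathcal{A}}

\begin{document}

\title{Exact Lyapunov spectrum of the high-dimensional billiard with isotropically distributed cylindrical scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A billiard with randomly oriented cylinders and independent collisions was proposed by de Wijn as a model for the Lyapunov spectrum of $N$ hard particles. Its spectrum has been known only from simulations, and the isotropic approximation has so far given only a rough estimate of the smallest positive exponent. In this paper the model is solved, with proofs, in the limit $N\to\infty$, for every particle dimension $d\ge2$ and every collision frequency $\nu$. The spectrum is determined by the saddle point of an explicit function of two variables, and the smallest positive exponent converges to its lower edge. At low density, the exponent that has a fraction $F$ of the positive exponents below it equals $2(d-1)\nu/[d(\sqrt{8+F^2}-3F)]$. For disks the smallest one is therefore $\nu/\sqrt8\approx0.354\,\nu$, to be compared with the Monte Carlo value $0.37\,\nu$ and the earlier estimate $0.26\,\nu$. The sum of the positive exponents is found as well, and the largest exponent is shown to diverge as $(\log N)^{1/3}$.
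\end{abstract}

\maketitle

\section{Introduction}

Analytical results on the Lyapunov exponents of hard disks and spheres concern mainly the largest exponent \cite{vanzon}, the Kolmogorov-Sinai entropy \cite{vbdpd,ks1,ks2}, and the Goldstone modes \cite{goldstone}. The bulk of the spectrum, which in simulations is separated from zero by a gap of the order of the collision frequency $\nu$, is much less well understood. A full spectrum has been calculated for the dilute random Lorentz gas \cite{lorentz}, but it is far flatter than that of hard particles.

In configuration space a hard-particle gas is a billiard with cylindrical scatterers. De Wijn \cite{dewijn} kept the shape of these scatterers, made their orientations isotropic, and drew successive collisions independently. In her simulations the lower three-quarters of the positive exponents resembled those of hard disks, and the smallest was $0.37\,\nu$. By combining isotropy with an approximate radius of curvature, she also estimated the smallest exponent of hard particles, outside the Goldstone modes, as $0.26\,\nu$ for disks and $0.32\,\nu$ for spheres. An analytical calculation of the rest of the spectrum was left open.

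The difficulty is that the stretching of a subspace depends on its orientation relative to the radius of curvature, and the two are correlated through their common history. The classical formulas for isotropic matrix products \cite{newman}, in which every subspace is stretched alike, therefore do not apply. The closest exact result is that of Grabsch \cite{grabsch}, who obtained all exponents of the multichannel Schr\"odinger equation with a Hermitian white-noise potential. That solution rests on an explicit stationary density for Gaussian noise, whereas collisions are strong kicks of low rank. The spectrum of large random neural networks has been derived by a cavity method \cite{clark}, under the assumption that two limits may be exchanged.

In this paper, the spectrum of the isotropic billiard is calculated exactly for large $N$. The infinite-time limit is taken first, and no closure approximation is made. The idea is to follow the partial stretching factor of Ref.~\cite{lorentz} in a two-parameter family of metrics at once. Its mean growth rate can be expressed in its own derivatives with respect to these parameters, and two explicit comparison functions then give matching upper and lower bounds. The theorems concern the billiard with independent collisions. For hard particles themselves it remains a model.

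Section~\ref{sec:lyap} recalls the facts about Lyapunov exponents that are needed, and Sec.~\ref{sec:dyn} reduces the billiard to a product of random matrices. The results are stated and compared with published simulations in Sec.~\ref{sec:spec}. The proofs are completed in Sec.~\ref{sec:calc}, and Sec.~\ref{sec:concl} concludes.

\section{Lyapunov exponents}\label{sec:lyap}

Let $M_t$ be the $2n\times2n$ matrix that propagates a perturbation $(\delta\mathbf r,\delta\mathbf v)$ over a time $t$. Below, the propagators over successive unit time intervals are independent and identically distributed, and $\E\log\|M_1^{\pm1}\|<\infty$. The multiplicative ergodic theorem \cite{oseledets} then gives nonrandom exponents
\begin{equation}
\lambda_i=\lim_{t\to\infty}t^{-1}\log\sigma_i(M_t),
\end{equation}
where $\sigma_1\ge\dots\ge\sigma_{2n}$ are the singular values. For almost every $p$-dimensional subspace, the factor by which its volume is stretched grows at the rate $\lambda_1+\dots+\lambda_p$. These limits hold almost surely and in the mean. As $M_t$ is symplectic, $\lambda_{2n+1-i}=-\lambda_i$, and it suffices to find $\lambda_1\ge\dots\ge\lambda_n\ge0$.

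For a function $Z$ of the current state of the perturbations, $\LL Z$ denotes its expected rate of change, due to both free flight and collisions. Thus $\E Z_t-\E Z_0=\int_0^t\E\,\LL Z_{t'}\,dt'$. The normalized trace of an $n\times n$ matrix is written $\tr=n^{-1}\Tr$.

\section{Dynamics of the isotropic billiard}\label{sec:dyn}

\subsection{In phase space and tangent space}

The model is that of Ref.~\cite{dewijn}, with any $d\ge2$. The particles have diameter $a$, and their mass and $k_{\rm B}T$ are set to one. A point moves with velocity $\mathbf v$ in $d(N-1)=n+1$ dimensions, with $|\mathbf v|^2=n+1$. Collisions occur at Poisson times with rate $\Gamma_n=N\nu/2$. At number density $\varrho$,
\begin{equation}\label{eq:nu}
\nu=2\pi^{(d-1)/2}\varrho\,a^{d-1}/\Gamma(d/2).
\end{equation}
Each scatterer is a cylinder with $d$ spherical directions. Its radius is $R=a/\sqrt2$, that of the collision surface of two particles. The normal $\hat\sigma$ has a density proportional to $(-\hat\sigma\cdot\mathbf v)_+$, and the remaining $k=d-1$ spherical directions are uniformly distributed orthogonally to $\hat\sigma$.

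Time translation and velocity scaling give two zero exponents. The other perturbations can be taken in the $n$-dimensional space orthogonal to $\mathbf v$. We undo the reflection after each collision, so that this space stays fixed. The tangent dynamics are then
\begin{equation}\label{eq:dyn}
\frac{d}{dt}\delta\mathbf r=\delta\mathbf v\quad\text{in free flight},\qquad
\delta\mathbf v\to\delta\mathbf v+\Theta\,\delta\mathbf r\quad\text{at a collision}.
\end{equation}
By the usual reflection law \cite{sinai}, $\delta\mathbf r\cdot\Theta\,\delta\mathbf r=2|\hat\sigma\cdot\mathbf v|\,|\Pi\,\delta\mathbf r_\parallel|^2/R$. Here $\delta\mathbf r_\parallel$ is the projection of $\delta\mathbf r$ along $\mathbf v$ onto the tangent plane of the cylinder, and $\Pi$ projects onto its $k$ curved directions.

Let $w$ be the length of the component of $\mathbf v$ in the spherical directions, and let $\theta$ be the angle between this component and $-\hat\sigma$. Diagonalization gives
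\begin{equation}\label{eq:q}
\Theta=UqU^T,\qquad q=\operatorname{diag}(q_1,\dots,q_k),\qquad
q_1=\frac{2w}{R\cos\theta},\qquad q_2=\dots=q_k=\frac{2w\cos\theta}{R},
\end{equation}
where $U$ is an $n\times k$ matrix with orthonormal columns. We write $|q|=\max_lq_l$.

\subsection{Distribution of the collision parameters}

The scatterer distribution is invariant under rotations about $\mathbf v$. Hence $U$ is uniformly distributed and independent of $q$. The spherical component of $\mathbf v$ is distributed as $d$ coordinates of a uniform point on a sphere, weighted by $w\cos\theta$. So $w$ and $\theta$ are independent, with densities proportional to
\begin{equation}\label{eq:wtheta}
w^d\Big(1-\frac{w^2}{n+1}\Big)^{(n-d-1)/2}\to w^de^{-w^2/2}
\qquad\text{and}\qquad\cos\theta\,\sin^{d-2}\theta .
\end{equation}
All moments of $w$ converge, and $\E w^2\to d+1$. From $\Pr(\cos\theta<x)=1-(1-x^2)^{(d-1)/2}$ one finds, uniformly in $n$,
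\begin{equation}\label{eq:tail}
\Pr(|q|>x)=\frac{4(d-1)\,\E w^2}{a^2x^2}+O(x^{-4}).
\end{equation}
The number of kicks per unit time and per direction tends to
\begin{equation}
\omega=\lim_{n\to\infty}\frac{k\Gamma_n}{n}=\frac{d-1}{2d}\,\nu .
\end{equation}
Angular brackets $\langle\cdot\rangle$ will denote the average of a function of a single strength $q=q_l$, over its limiting distribution and over $l=1,\dots,k$.

Theorems~\ref{th:bulk} and \ref{th:edge} use only the following properties. The rank $k$ is fixed and $k\Gamma_n/n\to\omega>0$. The frame $U$ is uniform and independent of $q$. The strengths are positive, converge in distribution to positive variables, and are uniformly integrable, which here follows from Eq.~(\ref{eq:tail}). The two theorems therefore hold for any random Jacobi equation of the form (\ref{eq:dyn}) with these properties.

\section{The spectrum of isotropically distributed cylinders}\label{sec:spec}

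\subsection{Results}

For $z>0$, $0\le u<1$, and $0<F<1$, define
\begin{equation}\label{eq:J}
J(z,u)=\frac{zu}{4}\Big(1-\frac{F^2}{1-u^2}\Big)+\frac\omega2\Big\langle\log\frac{\Delta}{z^2}\Big\rangle,
\qquad\Delta=z^2+2uqz+q^2 .
\end{equation}

\begin{theorem}\label{th:bulk}
The function $J$ has exactly one stationary point $(z_*,u_*)$ with $z_*>0$ and $0<u_*<1$. If $n\to\infty$ and $p/n\to1-F$, then
\begin{equation}
\frac1n\sum_{i=1}^p\lambda_i\to S(F)=J(z_*,u_*),\qquad
\lambda_p\to\lambda(F)=\frac{Fz_*u_*}{2(1-u_*^2)} .
\end{equation}
\end{theorem}

A limiting spectrum does not exclude isolated exponents below its edge. The next theorem shows that there are none.

\begin{theorem}\label{th:edge}
Let $\mu$ be the unique positive solution of the first equation in
\begin{equation}\label{eq:mu}
\mu^2=\omega\langle\tilde q\rangle,\qquad\tilde q=\frac{2\mu q}{2\mu+q},\qquad\chi=\omega\langle\tilde q^{\,2}\rangle .
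\end{equation}
As $n\to\infty$,
\begin{equation}\label{eq:edge}
\lambda_n\to\lambda(0)=\sqrt{\mu^2-\frac{\chi}{4\mu}},\qquad
\frac1n\sum_{i=1}^n\lambda_i\to S(0)=\frac\mu2+\omega\Big\langle\log\Big(1+\frac q{2\mu}\Big)\Big\rangle .
\end{equation}
\end{theorem}

Since $\tilde q<2\mu$, we have $\chi<2\mu^3$. The gap $\lambda(0)$ therefore exceeds $\mu/\sqrt2$.

\begin{theorem}\label{th:top}
For the billiard at fixed $\nu$ and $a$, as $N\to\infty$,
\begin{equation}
\lambda_1=\Big[\frac{(d^2-1)\,\nu}{2d\,a^2}\log N\Big]^{1/3}\,[1+o(1)] .
\end{equation}
\end{theorem}

\begin{corollary}
For the billiard and every fixed $0\le F<1$, as $\varrho\to0$,
\begin{equation}\label{eq:dilute}
\frac{\lambda(F)}{\nu}\to\frac{2(d-1)}{d}\,\frac1{\sqrt{8+F^2}-3F},\qquad
\frac{S(0)}{\omega}=1+\Big\langle\log\frac q{4\omega}\Big\rangle+o(1).
\end{equation}
\end{corollary}

\subsection{The saddle point and the low-density limit}\label{sec:saddle}

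With $u=\cos\varphi$ one has $\Delta=|z+qe^{i\varphi}|^2>z^2$, so that
\[
\partial_z^2\log(\Delta/z^2)=2z^{-2}-2\operatorname{Re}(z+qe^{i\varphi})^{-2}>0 .
\]
Hence $\partial_z^2J>0$. Also $\partial_u^2J<0$, because $\Delta$ is linear in $u$ and $u/(1-u^2)$ is convex.

For $0<u<\sqrt{1-F^2}$, the function $J$ diverges as $z\to0$ and as $z\to\infty$, and has a unique minimum in $z$. The minimum value is a positive, smooth, concave function of $u$. It tends to zero at both ends of this interval, where the coefficient of $z$ in Eq.~(\ref{eq:J}) vanishes. Its maximum thus gives a stationary point of $J$. By strict convexity and concavity this point is unique, and
\begin{equation}\label{eq:saddle}
J(z_*,u)\le S(F)\le J(z,u_*)\qquad\text{for all }z>0,\ 0\le u<1 .
\end{equation}
The Hessian is nonsingular, so $S$ is differentiable and $S'(F)=\partial_FJ=-\lambda(F)$.

Drop the stars for the moment and put
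\[
\ell=\frac F{1-u^2},\qquad A_1=4\omega\Big\langle\frac q\Delta\Big\rangle,\qquad A_2=\frac{4\omega}{uz}\Big\langle\frac{q^2}\Delta\Big\rangle .
\]
The stationarity conditions and the exponent become
\begin{equation}\label{eq:stat}
1-F\ell=A_1+A_2,\qquad2\ell^2-F\ell=1+A_1,\qquad\lambda(F)=\tfrac12\ell uz .
\end{equation}
Consequently $\ell^2=1-A_2/2$, and $1/2\le\ell^2<1$.

As $F\to0$, it follows that $u^2=1-F/\ell\to1$ and $A_1+A_2\to1$. The sum $A_1+A_2$ is continuous up to $u=1$, and it decreases strictly in $z$ by the convexity just shown. At $u=1$ it equals $4\omega\langle q/(z+q)\rangle/z$, which takes the value one only at $z=2\mu$. Hence $z\to2\mu$ and $A_2\to\chi/(2\mu^3)$. This proves
\begin{equation}\label{eq:cont}
\lambda(F)\to\lambda(0),\qquad S(F)\to S(0)\qquad(F\to0).
\end{equation}

\begin{proof}[Proof of the Corollary]
The distribution of $q$ does not depend on the density, so the limit is $\omega\to0$. Let $F>0$. Equation~(\ref{eq:stat}) gives $\ell\ge\ell_0=(F+\sqrt{8+F^2})/4>F$, so $u$ stays away from zero. Moreover $1-F\le A_1+A_2\le4\omega/(uz)$, so $z=O(\omega)$. By dominated convergence, $\langle q^2/\Delta\rangle\to1$ and $z\langle q/\Delta\rangle\to0$. Therefore $A_1\to0$, $\ell\to\ell_0$, and $uz/\omega\to4/(1-F\ell_0)$. Finally
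\[
\frac{\lambda(F)}\omega\to\frac{2\ell_0}{1-F\ell_0}=\frac1{\ell_0-F}=\frac4{\sqrt{8+F^2}-3F}.
\]
For $F=0$, Eq.~(\ref{eq:mu}) gives $\mu/\omega\to2$ and $\chi/\mu^3\to2$. Insert these in Eq.~(\ref{eq:edge}) and use $\langle|\log q|\rangle<\infty$.
\end{proof}

\subsection{Discussion of the spectrum}

At low density, the spectrum has the same shape for all $d$, and for disks it reads $\lambda(F)=\nu/(\sqrt{8+F^2}-3F)$. For every fixed $F<1$ the exponent is proportional to $\nu$. The logarithm of the density in the sum of the exponents is thus carried by a vanishing fraction of them.

Write this sum, the analog of the Kolmogorov-Sinai entropy, as $\frac12(d-1)N\nu[-\log(\varrho a^d)+B_d+\dots]$. Equations~(\ref{eq:q}) and (\ref{eq:wtheta}) give $\langle\log qa\rangle=2-\gamma_{\rm E}/2$ for $d=2$ and $\langle\log qa\rangle=2\log2+(1-\gamma_{\rm E})/2$ for $d=3$, with $\gamma_{\rm E}$ Euler's constant. With Eq.~(\ref{eq:nu}),
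\begin{equation}
B_2=3-\frac{\gamma_{\rm E}}2-\log(2\sqrt\pi),\qquad B_3=\frac{3-\gamma_{\rm E}}2+\log\frac3{4\sqrt\pi}.
\end{equation}

\begin{table}[h]
\caption{Low-density values. The last three columns are taken from Ref.~\cite{dewijn}, whose estimates were intended for hard particles. Goldstone modes are excluded.\label{tab}}
\begin{tabular}{lcccc}
\hline
 & exact, billiard & Monte Carlo, billiard & earlier estimate & simulation, hard particles\\
\hline
$\lambda(0)/\nu$, $d=2$ & $\sqrt2/4=0.354$ & $0.37$ & $0.26$ & $0.31$\\
$\lambda(0)/\nu$, $d=3$ & $\sqrt2/3=0.471$ & & $0.32$ & $0.39$\\
$B_2$ & $1.446$ & & $0.98$ & $1.366$\\
$B_3$ & $0.351$ & & $0.13$ & $0.29$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} compares these results with earlier ones. The Monte Carlo value, obtained at finite $N$, lies within $5\%$ of the exact gap. The exact gaps exceed those of hard disks and spheres by $14\%$ and $21\%$. These differences now measure the error of the model itself, as no approximation enters its solution. Kinetic calculations of $B_d$ that retain the actual collision geometry can be found in Refs.~\cite{ks1,ks2}.

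Weak kicks provide an independent check. Put $\omega\langle q\rangle=\mu_0^2$ and $\omega\langle q^2\rangle=j^2$, and expand to second order in $q$. Equation~(\ref{eq:mu}) becomes $\mu^3-\mu_0^2\mu+j^2/2=0$, with $\lambda(0)^2=\mu^2-j^2/(4\mu)$. To first order in $j^2$, Eq.~(\ref{eq:J}) gives $\lambda(F)=\mu_0+j^2(4F-3)/(8\mu_0^2)$. Both agree with the many-channel white-noise results of Ref.~\cite{grabsch} at energy $-\mu_0^2$. The equation for $\mu$ has the form of the coherent-potential approximation, which is known to be exact for the averaged Green's function of many-orbital models \cite{neu}.

\section{Calculation of the spectrum}\label{sec:calc}

In this section, $C$ denotes constants independent of $n$ and of the current state of the perturbations. Terms $o(1)$ vanish as $n\to\infty$, uniformly in that state.

\subsection{Partial stretching factors}

Call a $p$-dimensional subspace of tangent space \emph{dispersing} if $\delta\mathbf r\cdot\delta\mathbf v>0$ for each of its nonzero vectors. For $p\le n$ these subspaces form a nonempty open set, which the dynamics (\ref{eq:dyn}) preserve. Collect the $\delta\mathbf r$ and $\delta\mathbf v$ components of an evolving basis in $n\times p$ matrices $X$ and $V$. For $s,\kappa\ge0$, not both zero, define
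\begin{equation}
Y=V+sX,\qquad Q=Y^TY+\kappa X^TX,\qquad\Psi(s,\kappa)=\frac1{2n}\log\det Q .
\end{equation}
Since $X^TV+V^TX>0$,
\begin{equation}\label{eq:comp}
V^TV+(s^2+\kappa)X^TX\le Q\le2\big[V^TV+(s^2+\kappa)X^TX\big].
\end{equation}
On a compact set $\DD$ of parameters that avoids the origin, $Q$ thus lies between constant multiples of the Gram matrix $X^TX+V^TV$. For almost every dispersing initial subspace, it follows that
\begin{equation}\label{eq:growth}
\lim_{t\to\infty}\frac{\E\Psi_t}t=\frac1n\sum_{i=1}^p\lambda_i .
\end{equation}

The derivatives of $\Psi$ are
\begin{equation}
b_1=\partial_s\Psi=\tr XQ^{-1}Y^T,\qquad b_2=2\partial_\kappa\Psi=\tr XQ^{-1}X^T,
\end{equation}
and $\tr YQ^{-1}Y^T=p/n-\kappa b_2$. The three matrices under these traces have bounded norm on $\DD$. The dispersing property, Eq.~(\ref{eq:comp}), and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:apriori}
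0\le b_1\le(s^2+\kappa)^{-1/2},\qquad b_2\ge0,\qquad\kappa b_2\le1 .
\end{equation}

\begin{lemma}\label{lem:drift}
Let $p/n\to1-F$ with $0\le F<1$. Uniformly on $\DD$, one has $\LL\Psi=H+o(1)$, where
\begin{align}
H&=s(1-F-2\kappa b_2)+(\kappa-s^2)b_1+K,\label{eq:H}\\
K&=\frac\omega2\big\langle\log[(1+qb_1)^2+q^2c^2]\big\rangle,\qquad c^2=b_2(F+\kappa b_2).
\end{align}
\end{lemma}

\begin{proof}
In free flight $\dot X=Y-sX$ and $\dot Y=s(Y-sX)$. Therefore
\[
\dot\Psi=s(p/n-2\kappa b_2)+(\kappa-s^2)b_1 .
\]
At a collision $Y\to Y+UqU^TX$, which changes $Q$ by a matrix of rank at most $2k$. Put $W_{XY}=U^TXQ^{-1}Y^TU$, and define $W_{XX}$ and $W_{YY}$ likewise. The identity $\det(1+AB)=\det(1+BA)$, followed by subtraction of one block row from the other, gives
\begin{equation}\label{eq:det}
\frac{\det Q_{\rm new}}{\det Q}=\det\begin{pmatrix}1+W_{XY}^Tq&W_{YY}-1\\ qW_{XX}q&1+qW_{XY}\end{pmatrix}.
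\end{equation}
For any fixed matrix $A$, the fourth moments of a uniform frame satisfy
\begin{equation}\label{eq:haar}
\E\|U^TAU-(\tr A)1\|^2\le C\|A\|^2/n .
\end{equation}
For bounded $|q|$, the determinant (\ref{eq:det}) therefore differs from $\prod_l[(1+q_lb_1)^2+q_l^2c^2]\ge1$ by a quantity that tends to zero in probability, uniformly in the state.

By Eq.~(\ref{eq:comp}), the eigenvalues of $Q^{-1}Q_{\rm new}$ lie between $[C(1+|q|)^2]^{-1}$ and $C(1+|q|)^2$, and at most $2k$ of them differ from one. Hence
\begin{equation}\label{eq:jump}
|\Psi_{\rm new}-\Psi|\le Cn^{-1}\log(2+|q|).
\end{equation}
This bound is uniformly integrable after multiplication by $n$, so we may take logarithms and average. Multiplication by $\Gamma_n/(2n)$ gives $K$.
\end{proof}

Note that $K$ is nonnegative and nondecreasing in $b_1$ and $b_2$.

\subsection{Comparison functions}

Lemma~\ref{lem:drift} is a Hamilton-Jacobi equation for $\Psi$. We need not solve it. As in the theory of viscosity solutions \cite{crandall}, it is enough to inspect the points where $\Psi$ touches a given function.

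\begin{lemma}\label{lem:comp}
Let $f$ be continuous on $\DD$. Suppose that, for every dispersing subspace, $H\ge h$ wherever $\Psi+f$ attains its minimum over $\DD$. Then every dispersing initial subspace has $\liminf_{t\to\infty}\E\Psi_t/t\ge h-o(1)$. If instead $H\le h$ at every maximum, then $\limsup_{t\to\infty}\E\Psi_t/t\le h+o(1)$.
\end{lemma}

\begin{proof}
Fix a time step $\tau\le1$ and let $\mathcal E=\sup_\DD|\Psi_\tau-\Psi_0-\tau H_\tau|$. We first show that
\begin{equation}\label{eq:err}
\E\,\mathcal E\le C\tau^{3/2}+o(1).
\end{equation}
By Eq.~(\ref{eq:comp}), $b_1$ and $b_2$ have bounded derivatives with respect to $s$, $\kappa$, and the time of flight. A collision changes them by $O(1/n)$, since they are normalized traces of bounded matrices that change by a bounded rank. Their total variation over the step therefore has mean at most $C\tau$.

The function $K=\omega\langle\log|1+q(b_1+ic)|\rangle$ is Lipschitz in $(b_1,c)$, because $\langle q\rangle<\infty$. So $H$ is H\"older continuous with exponent $1/2$ in all its arguments, and $\E|H_t-H_\tau|\le C\tau^{1/2}$ for $t\le\tau$. By Eq.~(\ref{eq:jump}), the martingale $\Psi_\tau-\Psi_0-\int_0^\tau\LL\Psi\,dt$ has variance $O(1/n)$. Together with Lemma~\ref{lem:drift}, this gives the bound (\ref{eq:err}) on any fixed finite subset of $\DD$. It extends to $\DD$ because the quantity under the supremum is uniformly H\"older continuous in $(s,\kappa)$.

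Now let $\Phi=\min_\DD(\Psi+f)$. Evaluation at the point where the minimum is attained at time $\tau$ gives $\Phi_\tau-\Phi_0\ge\tau h-\mathcal E$. Sum over successive steps, using the Markov property. Since $\Phi-\Psi$ is bounded, the growth rate of $\E\Psi$ is at least $h-C\tau^{1/2}-o(1)/\tau$. Let $n\to\infty$ and then $\tau\to0$. For the maximum, all inequalities are reversed.
\end{proof}

For a smooth $f$, define reference values $\bar b_1$ and $\bar b_2$ by
\begin{equation}\label{eq:df}
df=-\bar b_1\,ds-\tfrac12\bar b_2\,d\kappa .
\end{equation}
The $s$ and $\kappa$ derivatives of $\Psi+f$ then have the signs of $b_1-\bar b_1$ and $b_2-\bar b_2$. Let $\bar c$, $\bar K$, and $\bar H$ be evaluated at the reference values, so that
\begin{equation}\label{eq:diff}
H-\bar H=(\kappa-s^2)(b_1-\bar b_1)-2s\kappa(b_2-\bar b_2)+K-\bar K .
\end{equation}
In the next two subsections $0<F<1$.

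\subsection{Lower bound}\label{sec:lower}

Let $P=\sqrt{1-u_*^2}/u_*$, and introduce coordinates $y>0$ and $F\le r\le1$ by
\begin{equation}
s=(1-r)y,\qquad\kappa=(r^2-F^2)y^2/P^2 .
\end{equation}
They cover the quadrant without the origin exactly once, since $\sqrt\kappa/s$ increases with $r$ from $0$ to $\infty$. The Jacobian $2y^2(r-F^2)/P^2$ is positive, and $y\le C\max(s,\sqrt\kappa)$. Take
\begin{equation}
f=-\frac{1-F}2\log y+\frac F2\log(r+F).
\end{equation}
Equation~(\ref{eq:df}) then holds with
\[
\bar b_1=\frac1{2y},\qquad\bar b_2=\frac{P^2}{2y^2(r+F)},
\]
so that $2\kappa\bar b_2=r-F$ and $\bar c=P\bar b_1$. Since $(1-r)^2+r^2/P^2\ge u_*^2$, Eq.~(\ref{eq:saddle}) gives
\begin{equation}\label{eq:Hlow}
\bar H=\frac y2\Big[(1-r)^2+\frac{r^2-F^2}{P^2}\Big]+\bar K\ge J(2yu_*,u_*)\ge S(F).
\end{equation}

Let $\DD=\{\varepsilon\le\max(s,\sqrt\kappa)\le L\}$, and consider a point where $\Psi+f$ is minimal. There are three cases.

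(i) $\varepsilon<\max(s,\sqrt\kappa)<L$. Both parameters can be increased, so $b_1\ge\bar b_1$, $b_2\ge\bar b_2$, and $K\ge\bar K$. Moreover $b_1=\bar b_1$ unless $s=0$, and $b_2=\bar b_2$ unless $\kappa=0$. Equation~(\ref{eq:diff}) gives $H\ge\bar H\ge S(F)$.

(ii) $\max(s,\sqrt\kappa)=\varepsilon$. Again $b_1\ge\bar b_1$, and now $\bar b_1\ge1/(C\varepsilon)$. By Eq.~(\ref{eq:apriori}),
\[
H\ge-3\varepsilon+\omega\langle\log[1+q/(C\varepsilon)]\rangle ,
\]
which exceeds $S(F)$ for small $\varepsilon$.

(iii) $\max(s,\sqrt\kappa)=L$. Any nonzero parameter can be decreased, so $sb_1\le s\bar b_1$ and $\kappa b_2\le\kappa\bar b_2$. As $s(1-F-2\kappa\bar b_2)=2s^2\bar b_1$, it follows that $H\ge s^2\bar b_1+\kappa b_1$. Either $s=L$, or else $\kappa=L^2$ and $s$ can be increased, in which case $b_1\ge\bar b_1$. In both cases $H\ge L^2\bar b_1\ge L/C$, which exceeds $S(F)$ for large $L$.

Lemma~\ref{lem:comp} now shows that, for every dispersing initial subspace,
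\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\E\Psi_t/t\ge S(F)-o(1).
\end{equation}

\subsection{Upper bound}

This time use coordinates $0\le u<1$ and $r\ge F$, with
\begin{equation}
s=\frac{z_*ur}{2(1-u^2)},\qquad\kappa=\frac{z_*^2(r^2-F^2)}{4(1-u^2)} .
\end{equation}
At fixed $\kappa$,
\[
s=\frac u2\Big[\frac{z_*^2F^2}{(1-u^2)^2}+\frac{4\kappa}{1-u^2}\Big]^{1/2}
\]
increases with $u$ from $0$ to $\infty$, with a positive derivative. So these are smooth coordinates on the quadrant. Take
\begin{equation}
f=-\frac r{2(1-u^2)}+\frac F2\log(r+F)-\frac F4\log(1-u^2).
\end{equation}
Equation~(\ref{eq:df}) holds with
\[
\bar b_1=\frac u{z_*},\qquad\bar b_2=\frac{2(1-u^2)}{z_*^2(r+F)},
\]
so that $2\kappa\bar b_2=r-F$ and $\bar c^2=(1-u^2)/z_*^2$. Since $2r-r^2/(1-u^2)\le1-u^2$, Eq.~(\ref{eq:saddle}) gives
\begin{equation}
\bar H=\frac{z_*u}{4(1-u^2)}\Big[2r-\frac{r^2}{1-u^2}-F^2\Big]+\bar K\le J(z_*,u)\le S(F).
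\end{equation}

Let $\DD=[\varepsilon,L]\times[0,L^2]$, with $\varepsilon<1<L$. With $m=r/(1-u^2)$, one has $\max(s,\sqrt\kappa)\le z_*m/2$ and $f\le-m/2+C\log(2+m)$. Equation~(\ref{eq:comp}) gives $\Psi(s,\kappa)-\Psi(1,0)\le\frac12\log[2(1+s^2+\kappa)]$. Hence $L$ can be chosen, independently of $\varepsilon$, $n$, and the subspace, so that $\Psi+f$ is not maximal anywhere on the sides $s=L$ and $\kappa=L^2$.

At a maximum both parameters can thus be increased, which gives $b_1\le\bar b_1$, $b_2\le\bar b_2$, and $K\le\bar K$. Furthermore $b_2=\bar b_2$ unless $\kappa=0$, and $b_1=\bar b_1$ unless $s=\varepsilon$. By Eq.~(\ref{eq:diff}) and $b_1\ge0$,
\[
H\le\bar H+\varepsilon^2\bar b_1\le S(F)+\varepsilon^2/z_* .
\]
Apply Lemma~\ref{lem:comp} and let $\varepsilon\to0$. With Eqs.~(\ref{eq:growth}) and (\ref{eq:lower}), this proves the first limit in Theorem~\ref{th:bulk}.

Because the exponents are ordered, $\lambda_p$ lies between the mean of the $\lfloor\varepsilon n\rfloor$ exponents before it and the mean of the $\lfloor\varepsilon n\rfloor$ after it. These means converge to difference quotients of $-S$. As $S'=-\lambda$, the second limit follows. \qed

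\subsection{The smallest exponent}

For $p<n$ one has $0\le\sum_{i=p+1}^n\lambda_i\le(n-p)\lambda_p$ and $\lambda_n\le\lambda_p$. Theorem~\ref{th:bulk} and Eq.~(\ref{eq:cont}) therefore give the second limit in Eq.~(\ref{eq:edge}), as well as $\limsup_n\lambda_n\le\lambda(0)$. It remains to bound $\lambda_n$ from below.

Take $p=n$, $s=\mu$, and $\kappa=0$, and start from $X=V=1$. The curvature matrix $\mathsf B=VX^{-1}$ obeys $\dot{\mathsf B}=-\mathsf B^2$ in free flight and $\mathsf B\to\mathsf B+\Theta$ at a collision, so it stays symmetric and positive. Put $G=(\mathsf B+\mu)^{-1}=XY^{-1}$. Then
\[
0<G<1/\mu,\qquad b_1=\tr G,\qquad b_2=\tr G^2\le b_1/\mu .
\]
Denote time averages by $\Av[Z]=\limsup_{t\to\infty}t^{-1}\int_0^t\E Z_{t'}\,dt'$. We first show that $b_1$ and $b_2$ become deterministic in this sense, and then follow a single vector.

\emph{Step 1: the value of $b_1$.} Since $\dot X=\mathsf BX$, all singular values of $X$ are at least one, and those of $Y=(\mathsf B+\mu)X$ are at least $\mu$. So $|\det Y|$ is at least $\mu^{n-p'}$ times the volume spanned by the first $p'$ columns of $Y$. Applying Eq.~(\ref{eq:lower}) to these columns, and then letting $p'/n$ approach one, we find
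\[
\liminf_{t\to\infty}\E\Psi_t/t\ge S(0)-o(1).
\]
On the other hand, Lemma~\ref{lem:drift} gives
\[
\LL\Psi=\mu-\mu^2b_1+\omega\langle\log(1+qb_1)\rangle+o(1).
\]
Apart from the error term, this is a strictly concave function of $b_1\in[0,1/\mu]$. By Eq.~(\ref{eq:mu}), its maximum lies at $b_1=1/(2\mu)$ and equals $S(0)$. Therefore
\begin{equation}\label{eq:beta}
\Av[\beta]\to0,\qquad\text{where }\beta=|b_1-1/(2\mu)| .
\end{equation}

\emph{Step 2: the value of $b_2$.} In free flight $\dot G=(1-\mu G)^2$. At a collision
\[
G\to G-GU\mathsf TU^TG,\qquad\mathsf T=(q^{-1}+U^TGU)^{-1},
\]
so that $nb_2$ changes by
\[
-2\Tr(\mathsf TU^TG^3U)+\Tr[(\mathsf TU^TG^2U)^2].
\]
This change is bounded, because $G$ is bounded and changes by rank $k$. By Eq.~(\ref{eq:haar}), $\mathsf T$ approaches the diagonal matrix with entries $\hat q_l=q_l/(1+q_lb_1)$. Hence
\[
\LL b_2=2b_1-4\mu b_2+2(\mu^2-\omega\langle\hat q\rangle)\tr G^3+\omega\langle\hat q^2\rangle b_2^2+o(1).
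\]
All terms are bounded, since $\hat q\le1/b_1$, and they are Lipschitz in $b_1$ near $1/(2\mu)$, where $\hat q=\tilde q$. At that point the coefficient of $\tr G^3$ vanishes by Eq.~(\ref{eq:mu}), so that the equation closes:
\begin{equation}\label{eq:b2}
\LL b_2=\frac1\mu-4\mu b_2+\chi b_2^2+O(\beta)+o(1).
\end{equation}
The roots of the quadratic are $b_\pm=2[\mu\pm\lambda(0)]/\chi$. As $\chi<2\mu^3$, the quadratic is negative at $1/(2\mu^2)$, and so $\gamma=b_+-1/(2\mu^2)>0$. From $b_2\le b_1/\mu$ it follows that $b_+-b_2\ge\gamma-\beta/\mu$. The jumps of $b_2$ are $O(1/n)$, and thus
\[
\LL(b_2-b_-)^2\le-2\chi\gamma\,(b_2-b_-)^2+C\beta+o(1).
\]
The left-hand side has zero time average, since $b_2$ is bounded. With Eq.~(\ref{eq:beta}) we obtain
\begin{equation}\label{eq:b2lim}
\Av[|b_2-b_-|]\to0 .
\end{equation}

\emph{Step 3: decay of a dual vector.} Let $\xi=(Y^T)^{-1}\xi_0$ with $|\xi_0|=1$, and put $e=\xi/|\xi|$. In free flight $\dot\xi=-\mu(1-\mu G)\xi$, and at a collision $\xi\to(1-GU\mathsf TU^T)\xi$. By $\log(1+x)\le x$, a collision increases $2\log|\xi|$ by at most
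\[
-2(U^TGe)\cdot\mathsf T\,U^Te+(U^Te)\cdot\mathsf T\,U^TG^2U\,\mathsf T\,U^Te .
\]
Since $\mathsf T\le|q|$ and $\mathsf TU^TG^2U\mathsf T\le\mathsf T/\mu$, this is bounded in absolute value by $C|q|(|U^Te|^2+|U^TGe|^2)$. After multiplication by $n$, large values of $|q|$ therefore contribute negligibly to its mean.

The vectors $\sqrt n\,U^Te$ and $\sqrt n\,U^TGe$ have bounded moments. For bounded $|q|$, Eq.~(\ref{eq:haar}) thus allows us to replace $\mathsf T$ by $\operatorname{diag}(\hat q_l)$ and $U^TG^2U$ by $b_2$. The result is
\begin{align*}
\LL\log|\xi|&\le-\mu+(\mu^2-\omega\langle\hat q\rangle)\,e\cdot Ge+\tfrac12\omega\langle\hat q^2\rangle b_2+o(1)\\
&\le-\mu+\tfrac12\chi b_2+C\beta+o(1).
\end{align*}
The last expression does not depend on $\xi_0$. By Eqs.~(\ref{eq:beta}) and (\ref{eq:b2lim}), its time average tends to $-\mu+\chi b_-/2=-\lambda(0)$.

For $\xi_0$ uniform on the sphere, the mean of $\log|\xi|$ is at least $\log\|Y^{-1}\|$ minus a constant that depends only on $n$. Hence
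\[
\liminf_{t\to\infty}t^{-1}\E\log\sigma_n(Y)\ge\lambda(0)-o(1).
\]
Finally, $Y$ is the product of $M_t$ with fixed matrices on the left and on the right, so $\sigma_n(Y)\le C\sigma_n(M_t)$. This gives $\lambda_n\ge\lambda(0)-o(1)$ and completes the proof of Theorem~\ref{th:edge}. \qed

\subsection{The largest exponent}

Cube-root laws for the largest exponent are familiar from second-moment calculations \cite{barnett,vallejos}. Here $\langle q^2\rangle$ is infinite because of grazing collisions, and the issue is where it is cut off. Define $g$ by
\[
4g^3=\frac{\Gamma_n}n\,\E\Big[\sum_lq_l^2\,;\ |q|\le\sqrt n\Big].
\]
The strengths $q_2,\dots,q_k$ have bounded second moments. By Eq.~(\ref{eq:tail}),
\begin{equation}\label{eq:g}
g^3=\frac{(d^2-1)\,\nu}{2d\,a^2}\,\log n\;[1+o(1)] .
\end{equation}
In particular $g\ge1$ for large $n$.

For a single tangent vector, put $Q=|\delta\mathbf v+g\,\delta\mathbf r|^2+g^2|\delta\mathbf r|^2$, and let $\hat x=g\,\delta\mathbf r/\sqrt Q$ and $\hat y=(\delta\mathbf v+g\,\delta\mathbf r)/\sqrt Q$. In free flight
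\begin{equation}\label{eq:topflight}
\frac d{dt}\log Q=2g-4g|\hat x|^2 .
\end{equation}
A collision multiplies $Q$ by $1+D$, where
\[
D=|\eta+q\zeta/g|^2-|\eta|^2,\qquad\eta=U^T\hat y,\qquad\zeta=U^T\hat x .
\]

Collisions with $|q|>\sqrt n$ occur at a rate $O(1)$. For these, $\log(1-|\eta|^2)\le\log(1+D)\le2\log(1+|q||\zeta|)$. As $\E|\zeta|^2\le k/n$, Eq.~(\ref{eq:tail}) shows that they contribute $O(1)$ to $\LL\log Q$.

For the other collisions use
\[
D-D^2+\mathbf 1_{\{|\eta|^2>1/2\}}\log(1-|\eta|^2)\le\log(1+D)\le D .
\]
The variable $|\eta|^2$ is at most a beta variable with parameters $k/2$ and $(n-k)/2$, so the term with the indicator has an exponentially small mean. The averages over $U$ satisfy
\[
\E_UD=\frac1n\sum_l\Big(\frac{2q_l}g\,\hat x\cdot\hat y+\frac{q_l^2}{g^2}|\hat x|^2\Big),\qquad
\E_UD^2\le\frac C{n^2}(|q|^2+|q|^4).
\]
Equation~(\ref{eq:tail}) gives $\E[|q|^4;|q|\le\sqrt n]\le Cn$. These collisions therefore contribute $4g|\hat x|^2+O(1)$, which cancels the last term in Eq.~(\ref{eq:topflight}). Thus $\LL\log Q=2g+O(1)$ in every state, and $\lambda_1=g+O(1)$. Equation~(\ref{eq:g}) now proves Theorem~\ref{th:top}. \qed

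\section{Conclusions}\label{sec:concl}

The Lyapunov spectrum of the isotropic cylinder billiard has been determined for large particle numbers, at every collision frequency. Its bulk converges to an explicit curve, and the smallest positive exponent converges to the end point of that curve. At low density this end point is $(d-1)\nu/(\sqrt2\,d)$. This proves the proportionality to $\nu$ and the independence of $N$ that were observed in Ref.~\cite{dewijn}, and it fixes the prefactor. The largest exponent, in contrast, has no thermodynamic limit.

Finite-size corrections have not been calculated. Nor does the method apply directly to hard particles, because Eq.~(\ref{eq:haar}) fails when each collision acts on the coordinates of only two of them. Since the isotropic model is now solved, the differences that remain in Table~\ref{tab} show how much a calculation with the true collision geometry has to account for.

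\end{document}
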